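\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Diagonal Specht ideals via permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ permute the columns of an $m\times n$ matrix of variables, and let $I_\lambda$ be the ideal generated by the polynomials of isotypic type $\lambda$. Escofet, Riener and Verdure determined the zero set of $I_\lambda$ and studied radicality, inclusions and Cohen--Macaulayness. We give short proofs of all six of their main theorems. The zero set is found by restricting polynomials to one orbit, with no reduction to the case $m=1$. The Gr\"obner basis of $I_{(n-2,1,1)}$, and with it radicality, is obtained by evaluating standard monomials at explicit points, with no induction on $n$ and no computer calculation. We also show that, for a hook of length $\ell\geq3$, radicality for $m=\ell-2$ implies radicality for all $m$.
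\end{abstract}
\maketitle

\section{Introduction}

The irreducible representations $S^\lambda$ of the symmetric group $S_n$ can be realized in $\C[x_1,\dots,x_n]$ by products of Vandermonde determinants. The products of shape $\lambda$ generate the \emph{Specht ideal} of $\lambda$. Moustrou, Riener and Verdure~\cite{MRV} showed that the zeros of these ideals, and the inclusions among them, are governed by the dominance order $\trianglelefteq$. The ideals are also radical~\cite{MOY}. Escofet, Riener and Verdure~\cite{ERV} recently extended the theory to several sets of variables, where the description of the zeros persists but radicality may fail. The purpose of this paper is to give simpler proofs of their main results.

\paragraph{\bf Diagonal Specht ideals}
Let $X=(x_{r,i})$ be an $m\times n$ matrix of variables with columns $X_1,\dots,X_n$. The group $S_n$ acts on $\R=\R_{m,n}:=\C[X]$ by $\sigma x_{r,i}=x_{r,\sigma(i)}$. For $\lambda\vdash n$, let $\R_\lambda$ be the sum of the submodules of $\R$ isomorphic to $S^\lambda$. The \emph{diagonal Specht ideal} and its variety are
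\[
I_\lambda:=\langle\R_\lambda\rangle,\qquad V_\lambda:=V(I_\lambda)\subseteq(\C^m)^n .
\]
We write $I_\lambda^{(m)}$ when $m$ varies. A point $P=(P_1,\dots,P_n)\in(\C^m)^n$ has \emph{type} $\mu\vdash n$ if its distinct columns occur with multiplicities $\mu_1,\mu_2,\dots$, and $H_\mu$ is the set of such points. For a set partition $\Pi$ of $[n]=\{1,\dots,n\}$, let $\sh(\Pi)\vdash n$ list its block sizes. Let $W_\Pi$ be the linear space of points with $P_i=P_j$ whenever $i$ and $j$ share a block.

\paragraph{\bf Main results}
The following six theorems are those of~\cite{ERV}, in the same order. Only the last sentence of Theorem~\ref{thmB} is an addition.

\begin{mainthm}\label{thmA}
For all $m\geq1$ and $\lambda\vdash n$,
\[
V_\lambda=\bigcup_{\mu\not\trianglelefteq\lambda}H_\mu .
\]
Hence $V_\lambda\subseteq V_\mu$ if and only if $\mu\trianglelefteq\lambda$. The irreducible components of $V_\lambda$ are the $W_\Pi$ for which $\sh(\Pi)$ is minimal under refinement in $\{\mu:\mu\not\trianglelefteq\lambda\}$.
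\end{mainthm}

\begin{mainthm}\label{thmB}
If $I_\lambda^{(s)}$ is radical and $s\geq\min(m,n)$, then $I_\lambda^{(m)}$ is radical. In particular, radicality of $I_\lambda^{(n)}$ implies radicality for every $m$. For a hook $\lambda$ of length $\ell\geq3$, radicality of $I_\lambda^{(\ell-2)}$ already implies radicality for every $m$.
\end{mainthm}

\begin{mainthm}\label{thmC}
The ideals $I_{(n)}$, $I_{(n-1,1)}$ and $I_{(n-2,1,1)}$ are radical for every $m$. The $3\times3$ determinants~\eqref{eq:G} form a Gr\"obner basis of $I_{(n-2,1,1)}$.
\end{mainthm}

\begin{mainthm}\label{thmD}
If $\lambda$ is not a hook and $m\geq\len(\lambda)$, then $I_\lambda$ is not radical.
\end{mainthm}

\begin{mainthm}\label{thmE}
The equivalence $I_\mu\subseteq I_\lambda\Longleftrightarrow\mu\trianglelefteq\lambda$ holds for all $\lambda,\mu\vdash n$ exactly when $m=1$ or $n\leq3$.
\end{mainthm}

\begin{mainthm}\label{thmF}
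Let $m\geq2$, and let $I$ be $I_\lambda$ or $\rad(I_\lambda)$. Then $\R/I$ is Cohen--Macaulay exactly when $\lambda\in\{(n),(n-1,1)\}$.
\end{mainthm}

\paragraph{\bf Methods}
In~\cite{ERV}, Theorem~\ref{thmA} is proved by generating $I_\lambda$ with Young symmetrizers and projecting generically to one set of variables, where the theorem of~\cite{MRV} applies. We use instead that the functions on an orbit of type $\mu$ form the permutation module $M^\mu$. The theorem then says that $S^\lambda$ occurs in $M^\mu$ exactly when $\mu\trianglelefteq\lambda$. This classical fact is proved in full in Section~\ref{sec:prelim}. Applied to orbits of monomials, it also gives Theorem~\ref{thmD}.

The longest proof in~\cite{ERV} is that of Theorem~\ref{thmC}. It is an induction on $n$, whose base case combines highest weight theory with machine computations in up to six sets of variables. We replace it by a direct argument. A standard monomial is determined by its first column, its row degrees and the set of other columns it involves, and points with two distinct columns separate these data. For Theorem~\ref{thmB}, a projection matrix takes the place of the Cauchy decomposition.

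No result of~\cite{ERV} or~\cite{MRV} is assumed. Theorems~\ref{thmA}, \ref{thmC}, \ref{thmD} and~\ref{thmE} need only the construction of the modules $S^\lambda$ and elementary algebra. Theorem~\ref{thmB} uses complete reducibility for $\GL_m$ and, for the added sentence only, the primality of determinantal ideals. Theorem~\ref{thmF} uses Hartshorne's connectedness theorem.

\paragraph{\bf Related work}
The monomial order and the Gr\"obner basis in Theorem~\ref{thmC} are taken from~\cite{ERV}. So are the idea of comparing lowest degrees in Theorems~\ref{thmD} and~\ref{thmE} and the use of Hartshorne's theorem; at those points we only shorten the arguments. The case $m=1$ of Theorem~\ref{thmE} follows~\cite[Theorem~1]{MRV}, with a quicker verification of the identity used there.

The criterion for $S^\lambda$ to occur in $M^\mu$ is usually deduced from Young's rule. The embeddings of permutation modules by which we prove it go back to Snapper, Liebler--Vitale and Lam; see~\cite{LV,HV}. The commutator argument is the familiar one for $\mathfrak{sl}_2$, as in~\cite{Proctor}. For $m=1$, the coordinate ring of an orbit is treated as a permutation module by Garsia and Procesi~\cite{GP} and by Debus and Kretschmer~\cite{DK}. Theorem~\ref{thmA} is also close to Gamas's criterion for the vanishing of a symmetrized tensor~\cite{Gamas,Berget}, taken for a product of evaluation functionals.

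Sorting monomials by $2\times2$ minors, and testing independence on the components of a variety, are standard techniques of standard monomial theory. Theorem~\ref{thmB} is in the tradition of the polarization theorems of Capelli and Weyl~\cite[Chapter~II]{Weyl}.

\paragraph{\bf Outline}
Section~\ref{sec:prelim} treats permutation modules, and Section~\ref{sec:var} proves Theorem~\ref{thmA}. Theorems~\ref{thmB}--\ref{thmE} are proved in Section~\ref{sec:rad}, and Theorem~\ref{thmF} in Section~\ref{sec:CM}. Section~\ref{sec:open} returns to the hook conjecture of~\cite{ERV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Specht modules}
A \emph{word} is an $n$-tuple $w$ of letters from any set, and $S_n$ acts by $(\sigma w)_{\sigma(i)}=w_i$. The \emph{type} of $w$ is the partition formed by the multiplicities of its letters. The orbit of a word of type $\mu$ is a basis of a permutation module $M^\mu$, which up to isomorphism depends only on $\mu$. A point of $(\C^m)^n$ is a word in its columns. A monomial of $\R$ has the form $\prod_ip_i(X_i)$ for monomials $p_i\in\C[z_1,\dots,z_m]$, so it too is a word.

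A \emph{tableau} $T$ of shape $\lambda$ is a bijective filling of the diagram of $\lambda$ by $[n]$. Let $C(T)$ be its column stabilizer and $\alpha(T)=\sum_{\tau\in C(T)}\sgn(\tau)\tau$. Let $w_T$ be the word whose $i$-th letter is the number of the row containing $i$. The \emph{polytabloids} $\alpha(T)w_T$ are nonzero, since the words $\tau w_T$ with $\tau\in C(T)$ are distinct. They span the Specht module $S^\lambda\subseteq M^\lambda$. Each irreducible representation of $S_n$ is isomorphic to exactly one $S^\lambda$~\cite[Theorem~2.4.6]{Sagan}.

Let $\ell=\len(\lambda)$, and let $p_1,\dots,p_\ell\in\C[z_1,\dots,z_m]$ be distinct monomials. The map $w\mapsto\prod_ip_{w_i}(X_i)$ embeds $M^\lambda$ in $\R$ equivariantly. Taking the image of $\alpha(T)w_T$, we get
\begin{equation}\label{eq:det}
0\neq\Delta_T(p_1,\dots,p_\ell):=\prod_{\text{columns }(i_1,\dots,i_h)\text{ of }T}\det\bigl(p_a(X_{i_b})\bigr)_{1\leq a,b\leq h}\ \in\ \R_\lambda .
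\end{equation}
If $\lambda$ is a hook and $p_1=1$, only the first column $(i_1,\dots,i_\ell)$ contributes. We then write the determinant as $[1,p_2,\dots,p_\ell]_{i_1,\dots,i_\ell}$.

\subsection{Dominance and permutation modules}
We pad partitions with zeros to get vectors in $\N^n$. Then $\mu\trianglelefteq\lambda$ means that $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$ for all $k$. A \emph{transfer} replaces $\nu\in\N^n$ by $\nu-e_i+e_j$, for indices with $\nu_i>\nu_j$. The next two lemmas are classical.

\begin{lemma}\label{lem:transfer}
If $\mu\trianglelefteq\lambda$, then a sequence of transfers leads from $\lambda$ to $\mu$.
\end{lemma}
\begin{proof}
Suppose that $\nu\neq\mu$ has sum $n$ and partial sums at least those of $\mu$. Let $i$ and $j$ be the first indices with $\nu_i>\mu_i$ and $\nu_j<\mu_j$. Then $i<j$, so $\nu_i>\mu_i\geq\mu_j>\nu_j$. The transfer from $i$ to $j$ lowers by one the partial sums of index $i,\dots,j-1$, all of which exceeded those of $\mu$, and leaves the others unchanged. It also lowers $\sum_a|\nu_a-\mu_a|$. Now iterate, starting from $\nu=\lambda$.
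\end{proof}

\begin{lemma}\label{lem:young}
$S^\lambda$ occurs in $M^\mu$ if and only if $\mu\trianglelefteq\lambda$.
\end{lemma}
\begin{proof}
Suppose that $S^\lambda$ occurs, and let $T$ have shape $\lambda$. As $\alpha(T)^2w_T=|C(T)|\,\alpha(T)w_T\neq0$, the operator $\alpha(T)$ is nonzero on $S^\lambda$. Hence $\alpha(T)w\neq0$ for some word $w$ of type $\mu$. No transposition $\tau\in C(T)$ fixes $w$, because $\alpha(T)\tau=-\alpha(T)$. So the letters of $w$ are distinct along each column of $T$, and the $k$ most frequent ones occupy at most $\min(k,h)$ boxes in a column of height $h$. Summing over the columns gives $\mu_1+\dots+\mu_k\leq\lambda_1+\dots+\lambda_k$.

For the converse, let $M^\nu$, for $\nu\in\N^n$ of sum $n$, have as orthonormal basis the words with $\nu_a$ letters equal to $a$. For $i\neq j$, let $U$ send a word to the sum of all words obtained by changing one $i$ into $j$. Then $U$ is equivariant, and its adjoint $U^*$ changes one $j$ into $i$. On $M^\nu$ we have $U^*U-UU^*=\nu_i-\nu_j$, since the terms that alter two different positions cancel. Thus
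\[
\|Uv\|^2\geq(\nu_i-\nu_j)\|v\|^2\qquad(v\in M^\nu),
\]
and $U$ embeds $M^\nu$ in $M^{\nu-e_i+e_j}$ whenever $\nu_i>\nu_j$. If $\mu\trianglelefteq\lambda$, Lemma~\ref{lem:transfer} therefore gives $S^\lambda\subseteq M^\lambda\hookrightarrow M^\mu$.
\end{proof}

\section{Specht varieties}\label{sec:var}

\subsection{The zero set}
\begin{proof}[Proof of the formula in Theorem~\ref{thmA}]
Let $P$ have type $\mu$, and let $O$ be its orbit. Every function on the finite set $O$ is the restriction of a polynomial, so restriction is an equivariant surjection
\[
\R\longrightarrow\C^O\cong M^\mu .
\]
It maps $\R_\lambda$ onto the $\lambda$-isotypic component of $M^\mu$. Since $\R_\lambda$ is $S_n$-stable, it vanishes at $P$ if and only if it vanishes on $O$. Hence $P\in V_\lambda$ if and only if $S^\lambda$ does not occur in $M^\mu$. By Lemma~\ref{lem:young}, this means $\mu\not\trianglelefteq\lambda$.
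\end{proof}

\subsection{Inclusions and irreducible components}
\begin{proof}[Proof of the rest of Theorem~\ref{thmA}]
If $\mu\trianglelefteq\lambda$, the formula gives $V_\lambda\subseteq V_\mu$ by transitivity. Conversely, the nonempty set $H_\mu$ misses $V_\mu$. If $V_\lambda\subseteq V_\mu$, it also misses $V_\lambda$, so $\mu\trianglelefteq\lambda$.

Every point of type $\mu$ lies in a $W_\Pi$ with $\sh(\Pi)=\mu$, and such points are dense in each of these spaces. As $V_\lambda$ is closed, it is the union of the $W_\Pi$ with $\sh(\Pi)\not\trianglelefteq\lambda$, and its components are the maximal ones. Now $W_\Pi\subsetneq W_\Theta$ exactly when $\Theta$ properly refines $\Pi$, and the shapes of these $\Theta$ are exactly the proper refinements of $\sh(\Pi)$. This gives the stated description.
\end{proof}

With the Nullstellensatz, Theorem~\ref{thmA} yields
\begin{equation}\label{eq:incl}
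\mu\trianglelefteq\lambda\quad\Longleftrightarrow\quad I_\mu\subseteq\rad(I_\lambda).
\end{equation}

\section{Radicality of Specht ideals}\label{sec:rad}

\subsection{Dependence on the number of sets of variables}
For an $m'\times m$ matrix $A$, the substitution $f\mapsto f(AX)$ is an $S_n$-equivariant algebra homomorphism $\R_{m',n}\to\R_{m,n}$. It therefore maps $I_\lambda^{(m')}$ into $I_\lambda^{(m)}$, and likewise for the radicals. In particular, the homogeneous ideals $I_\lambda^{(m)}$ and $\rad(I_\lambda^{(m)})$ are $\GL_m$-stable. We will use that every $\GL_m$-stable subspace of a graded piece $\R_d$ has a stable complement.

\begin{lemma}\label{lem:rank}
Suppose that $I_\lambda^{(s)}$ is radical. Let $N\subseteq\rad(I_\lambda^{(m)})_d$ be a $\GL_m$-stable subspace with $N\cap I_\lambda^{(m)}=0$. Then every $f\in N$ vanishes at all $m\times n$ matrices of rank at most $s$.
\end{lemma}
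\begin{proof}
Let $P$ have rank at most $s$, and let $A$ be a projection of $\C^m$ onto the column space of $P$. As $A$ factors through $\C^s$, the substitution by $A$ factors through $\R_{s,n}$. There the image of $f$ lies in $\rad(I_\lambda^{(s)})=I_\lambda^{(s)}$, so $f(AX)\in I_\lambda^{(m)}$. Also $f(AX)\in N$, since $A$ is a limit of invertible matrices. Hence $f(AX)=0$, and $f(P)=f(AP)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $I=I_\lambda^{(m)}$, and choose a stable complement $N$ of $I_d$ in $\rad(I)_d$. If $s\geq\min(m,n)$, every $m\times n$ matrix has rank at most $s$. So $N=0$ by Lemma~\ref{lem:rank}, for every $d$, and $I$ is radical.

Now let $\lambda=(n-k,1^k)$ with $k=\ell-1$, and suppose that $I_\lambda^{(k-1)}$ is radical. Let $Y$ be the matrix with columns $X_i-X_1$, $2\leq i\leq n$. By Theorem~\ref{thmA}, $V_\lambda$ is invariant under translating all columns by the same vector, so $\rad(I)$ is generated by its intersection with $\C[Y]$. Choose a stable complement $N$ of $I\cap\C[Y]_d$ in $\rad(I)\cap\C[Y]_d$. It suffices to show that $N=0$.

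By Lemma~\ref{lem:rank}, applied to points with $P_1=0$, each $f\in N$ vanishes whenever $Y$ has rank less than $k$. The $k\times k$ minors of a matrix of variables generate a prime ideal~\cite[\S7.3]{BH}, so $f$ lies in the ideal of $k\times k$ minors of $Y$. These minors are the determinants $[1,z_{r_1},\dots,z_{r_k}]_{1,i_1,\dots,i_k}$, which belong to $I$ by~\eqref{eq:det}. Thus $f\in N\cap I=0$.
\end{proof}

\subsection{Radicality for hook partitions}
The ideal $I_{(n)}$ contains $1$. The ideal $I_{(n-1,1)}$ contains the linear forms $[1,z_r]_{1,i}=x_{r,i}-x_{r,1}$, which generate the vanishing ideal of $V_{(n-1,1)}=H_{(n)}$. So both ideals are radical, and it remains to treat $\lambda=(n-2,1,1)$ with $n\geq3$.

Give $\C[z_1,\dots,z_m]$ the graded reverse lexicographic order with $z_1>\dots>z_m$. Compare two monomials $\prod_ip_i(X_i)$ and $\prod_iq_i(X_i)$ of $\R$ by comparing $p_i$ and $q_i$ at the largest $i$ where they differ. Let $G$ consist of the determinants
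\begin{equation}\label{eq:G}
[1,z_s,z_r]_{1,i,j}\quad(r<s),\qquad\qquad[1,z_r,z_sz_t]_{1,i,j}\quad(r\leq s\leq t),
\end{equation}
for $1<i<j\leq n$. By~\eqref{eq:det}, $G\subseteq I_\lambda\subseteq I(V_\lambda)$. The following statement therefore completes the proof of Theorem~\ref{thmC}.

\begin{thm}\label{thm:GB}
The set $G$ is a Gr\"obner basis of the vanishing ideal of $V_{(n-2,1,1)}$.
\end{thm}
\begin{proof}
The initial monomials of the determinants~\eqref{eq:G} are their diagonal terms,
\[
x_{s,i}x_{r,j}\quad(r<s),\qquad\qquad x_{r,i}x_{s,j}x_{t,j}\quad(r\leq s\leq t).
\]
Call a monomial \emph{standard} if none of these divides it.

\emph{Step 1: the standard monomials.} Write a standard monomial as
\[
w=X_1^{a}\,x_{r_1,i_1}\cdots x_{r_d,i_d},\qquad a\in\N^m,\quad 2\leq i_1\leq\dots\leq i_d,
\]
listing the factors from the same column by increasing row. Since no quadratic initial monomial divides $w$, we have $r_1\leq\dots\leq r_d$. Since no cubic one divides $w$, it follows that no index larger than $i_1$ is repeated among $i_1,\dots,i_d$. Hence $w$ is determined by $a$, by the monomial $z^b:=z_{r_1}\cdots z_{r_d}$, and by the set $S(w):=\{i_1,\dots,i_d\}$.

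\emph{Step 2: independence on $V_\lambda$.} Let $\widetilde w$ be obtained from $w$ by substituting $x_{r,i}-x_{r,1}$ for $x_{r,i}$, for all $i\geq2$. Then $\ini(\widetilde w)=w$. For $S\subseteq\{2,\dots,n\}$ and $u,v\in\C^m$, let $P$ have the columns $P_i=u+v$ for $i\in S$ and $P_i=u$ otherwise. Its type has at most two parts, so $P\in V_\lambda$ by Theorem~\ref{thmA}. Moreover,
\[
\widetilde w(P)=\begin{cases}u^av^b&\text{if }S(w)\subseteq S,\\0&\text{otherwise.}\end{cases}
\]
Suppose that a nontrivial combination $\sum c_w\widetilde w$, over standard $w$, vanishes on $V_\lambda$. Choose $S$ minimal among the sets $S(w)$ with $c_w\neq0$. Evaluation at $P$ gives $\sum_{S(w)=S}c_wu^av^b=0$ for all $u,v$. By Step~1 the monomials $u^av^b$ in this sum are distinct, a contradiction.

\emph{Step 3: division.} Let $0\neq f\in I(V_\lambda)$. Every monomial is the initial monomial either of a multiple of an element of $G$, or of some $\widetilde w$ with $w$ standard. Cancelling initial terms repeatedly, we obtain
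\[
f=g+\sum c_w\widetilde w,\qquad g\in\langle G\rangle,
\]
where $c_{\ini(f)}\neq0$ if $\ini(f)$ is standard. The sum equals $f-g$ and so vanishes on $V_\lambda$. By Step~2 all $c_w$ are zero. Thus $f\in\langle G\rangle$, and $\ini(f)$ is not standard.
\end{proof}

\subsection{Non-radicality for non-hook partitions}

\begin{prop}\label{prop:nonhook}
Let $\lambda$ be a non-hook partition of length $\ell\leq m$. Form $\mu$ by moving a box from the lowest row of length at least two to a new bottom row. Then $\mu\trianglelefteq\lambda$ and $I_\mu\not\subseteq I_\lambda$.
\end{prop}
\begin{proof}
Moving a box down gives $\mu\trianglelefteq\lambda$ and $\mu\neq\lambda$. Since $\lambda$ is not a hook, $\mu_1=\lambda_1$. Put $d=n-\lambda_1$. In a monomial $\prod_ip_i(X_i)$ of degree less than $d$, more than $\lambda_1$ of the $p_i$ equal $1$. Its orbit spans some $M^\nu$ with $\nu_1>\lambda_1$, which does not contain $S^\lambda$ by Lemma~\ref{lem:young}. So $\R_\lambda$ is zero in degrees below $d$, and therefore $(I_\lambda)_d\subseteq\R_\lambda$. For $T$ of shape $\mu$, the polynomial $\Delta_T(1,z_1,\dots,z_\ell)$ is a nonzero element of $\R_\mu$ of degree $d$. It is not in $I_\lambda$, because $\R_\mu\cap\R_\lambda=0$.
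\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
With $\mu$ as in Proposition~\ref{prop:nonhook}, the ideal $I_\mu$ lies in $\rad(I_\lambda)$ by~\eqref{eq:incl}, but not in $I_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
For $m\geq2$ and $n\geq4$, the equivalence fails by Proposition~\ref{prop:nonhook} with $\lambda=(n-2,2)$. For $n\leq3$, it follows from~\eqref{eq:incl} and Theorem~\ref{thmC}.

Let $m=1$. By~\eqref{eq:incl}, we need only show that $\mu\trianglelefteq\lambda$ implies $I_\mu\subseteq I_\lambda$. For $B\subseteq[n]$, let $\Delta(B)$ be the Vandermonde determinant in the variables $x_k$, $k\in B$, with $\Delta(\emptyset)=1$. For $\nu\in\N^n$ of sum $n$, let $K_\nu$ be generated by the products $\prod_a\Delta(B_a)$, where $[n]=B_1\sqcup\dots\sqcup B_n$ and $|B_a|=\nu_a$.

We claim that $I_\lambda=K_{\lambda'}$, where $\lambda'$ is the conjugate partition. The generators of $K_{\lambda'}$ are the polynomials $\pm\Delta_T(1,z,z^2,\dots)$ of~\eqref{eq:det}, so they lie in $I_\lambda$. Conversely, $\R_\lambda$ is spanned by equivariant images of polytabloids. Such an image changes sign under each transposition in $C(T)$, so it is divisible by $\Delta_T(1,z,z^2,\dots)$.

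Conjugation reverses dominance, so by Lemma~\ref{lem:transfer} it suffices to show that $K_\nu\subseteq K_{\nu-e_i+e_j}$ when $\nu_i>\nu_j$. Let $B$ and $C$ be disjoint sets of sizes $b>c$. The polynomial $g(z)=z^{b-c-1}\prod_{l\in C}(z-x_l)$ is monic of degree $b-1$. We may therefore replace the row $(x_k^{b-1})_{k\in B}$ of $\Delta(B)$ by $(g(x_k))_{k\in B}$. Expanding along this row and multiplying by $\Delta(C)$ gives
\[
\Delta(B)\Delta(C)=\sum_{k\in B}\pm\,x_k^{b-c-1}\,\Delta(B\setminus\{k\})\,\Delta(C\cup\{k\}),
\]
which proves the inclusion.
\end{proof}

\section{Cohen--Macaulayness}\label{sec:CM}

Hartshorne's theorem~\cite[Proposition~2.1]{Hartshorne} states that a Noetherian local ring of depth at least two has connected punctured spectrum. It applies here because the dimension of every $W_\Pi$ is a multiple of $m$.

\begin{proof}[Proof of Theorem~\ref{thmF}]
For $\lambda=(n)$ the quotient is zero, which counts as Cohen--Macaulay. For $\lambda=(n-1,1)$ it is a polynomial ring.

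For any other $\lambda$ we have $(n-1,1)\not\trianglelefteq\lambda$. Then $V_\lambda$ contains all points with at most one nonzero column, and these span $(\C^m)^n$. But $V_\lambda$ misses $H_{(1^n)}$, so it is not a linear space and has at least two components.

Let $W$ be one component, $W'$ the union of the others, and $Z$ a component of $W\cap W'$, which contains the origin. An intersection of spaces $W_\Pi$ is again such a space, so $Z$ has codimension at least $m\geq2$ in $W$. Hence the localization of $\R/I$ at the prime of $Z$ has dimension at least two. Its spectrum is the union of the closed sets defined by $W$ and $W'$. These meet only in the closed point, by the choice of $Z$. Neither reduces to that point, since $Z$ is properly contained in $W$ and in some component of $W'$. The punctured spectrum is thus disconnected, the depth is at most one, and $\R/I$ is not Cohen--Macaulay.
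\end{proof}

\section{Open questions}\label{sec:open}

It is conjectured in~\cite{ERV} that $I_\lambda$ is radical for every hook and every $m$. We do not settle this, but Theorem~\ref{thmB} leaves a single value of $m$ to test for each length.

\subsubsection*{Hooks of length four.}
Is $I_{(n-3,1^3)}$ radical for $m=2$ and all $n$? A positive answer would give radicality for all $m$. Haiman proved that $I_{(1^n)}^{(2)}$ is radical~\cite[Corollary~3.8.3]{Haiman}, so $I_{(1^4)}$ is radical for all $m$, with no machine computation. For $(3,1^3)$ and $(4,1^3)$, Table~1 of~\cite{ERV} reports radicality for $m=2$ by computer and leaves large $m$ open. Granting those computations, which we have not repeated, both ideals are radical for all $m$.

\subsubsection*{Standard monomials for longer hooks.}
The proof of Theorem~\ref{thm:GB} separates standard monomials by evaluation at points with two distinct columns. Is there a similar basis for the variety of points with at most $k$ distinct columns, when $k\geq3$?

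\end{document}
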